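\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsmath,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Haus}[1]{{\mathscr H}^{#1}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\dirac}[1]{[\kern-2pt[#1]\kern-2pt]}
\newcommand{\modp}{{\rm mod}(p)}
\newcommand{\fflat}{{\mathscr F}}
\newcommand{\mass}{{\bf M}}
\newcommand{\Fill}{{\rm Fill}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\rc}[1]{{\mathcal I}_{#1}(E)}
\newcommand{\ic}[1]{{\bf I}_{#1}(E)}
\newcommand{\fc}[1]{{\mathscr F}_{#1}(E)}
\newcommand{\bc}[1]{{\mathscr B}_{#1}(E)}
\newcommand{\sli}[3]{\langle #1,#2,#3\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Flat chains modulo $p$ and quasiminimizers]
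{Rectifiability of flat chains modulo $p$ through approximation by
quasiminimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Ambrosio and Wenger
\cite{AW} on the rectifiability of flat chains $\modp$ with finite mass
in Banach spaces. The main point is that Ekeland's variational principle
approximates every boundary with finite mass by quasiminimizers, and that
the approximation holds in mass, not just in the flat distance. Since the
argument never leaves the given space, it also removes the
finite-dimensional approximation hypothesis of \cite{AW}.

Let us fix the setting. Throughout, $p\geq 2$ is an integer and $E$ is a
compact convex subset of a Banach space. Currents are understood in the
sense of \cite{AK}. We write $\rc{k}$ for the integer rectifiable
$k$-currents with finite mass $\mass$, and $\ic{k}$ for those whose
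boundary is also of this type (so $\ic{0}=\rc{0}$). The group $\fc{k}$ of
flat chains consists of the sums $R+\partial S$ with $R\in\rc{k}$ and
$S\in\rc{k+1}$. Following \cite{AKa}, for $T\in\fc{k}$ one sets
\begin{align*}
\fflat_p(T)&:=\inf\bigl\{\mass(R)+\mass(S):\ R\in\rc{k},\ S\in\rc{k+1},\
T-R-\partial S\in p\fc{k}\bigr\},\\
\mass_p(T)&:=\inf\bigl\{\liminf_{h\to\infty}\mass(T_h):\ T_h\in\rc{k},\
\fflat_p(T_h-T)\to 0\bigr\},
\end{align*}
and $T=T'$ $\modp$ means $\fflat_p(T-T')=0$. (Letting $T_h$ range in
$\fc{k}$, as in \cite{AW}, gives the same $\mass_p$, because flat chains
with finite $\mass$ belong to $\rc{k}$; see \cite[Section~6]{AKa}.) When
$\mass_p(T)$ is finite, it is the total mass of a Borel measure $\|T\|_p$,
whose defining property is recalled in \eqref{defmeasure}.

\begin{theorem}[Rectifiability $\modp$]\label{tmain}
Let $E$ be a compact convex subset of an arbitrary Banach space, let
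$k\geq 0$ and let $T\in\fc{k}$ satisfy $\mass_p(T)<\infty$. Then there is
a countably $\Haus{k}$-rectifiable Borel set $\Gamma\subset E$ with
$\Haus{k}(\Gamma)<\infty$ and $\|T\|_p(E\setminus\Gamma)=0$.
\end{theorem}

This is \cite[Theorem~1.1]{AW}, where it is assumed in addition that the
Banach space has the strong finite-dimensional approximation property and
that $E$ is a Lipschitz retract of it. Whether the approximation property
can be dropped for $k\geq 2$ is left open there. Applied to $\partial T$,
the theorem gives boundary rectifiability in the same generality.

In Euclidean spaces the result goes back to Fleming \cite{Fl}. White
\cite{Wh1} derived it from two facts: the $0$-dimensional slices of a
chain sweep out a rectifiable set, and a chain whose slices vanish is
zero. The second fact depends on his deformation theorem \cite{Wh2}. The
proof in \cite{AW} follows this scheme. It combines a separate analysis of
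$1$-dimensional chains, a reduction to White's theorem by
finite-dimensional approximation, and the isoperimetric inequality of
\cite{AKa}. De Pauw and Hardt \cite{DH} prove rectifiability for a
differently defined class of flat chains in metric spaces, and Marti
\cite{Ma} has a different argument for flat chains $\modp$ whose measure
is already known to live on a set of finite $\Haus{k}$-measure.

Our proof also goes through $0$-dimensional slices. However, it uses
neither the deformation theorem nor any result of \cite{AW,Wh1}, and the
isoperimetric inequality is obtained along the way. Besides the basic
calculus of currents recalled in Section~\ref{sprel}, it needs Ekeland's
principle, the $5r$-covering lemma and the maximal function estimate for
real-valued $BV$ functions.

Several of the ideas have earlier sources. Ekeland's principle was used to
produce quasiminimizers with lower density bounds in
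\cite[Theorem~10.6]{AK} and \cite[Section~12]{AKa}. Huang, Kleiner and
Stadler \cite[Section~4]{HKS} use it to approximate integral currents by
currents with uniform density, and Proposition~\ref{pekeland} is a variant
of their construction. Related are Young's decomposition of cellular
cycles $\modp$ by means of quasiminimizing sets \cite{Y}, Wenger's
inductive proof of the isoperimetric inequality \cite{We}, and Lytchak's
use of Ekeland's principle with the filling distance \cite{Ly}. That lower
semicontinuity forces quasiminimality at small scales is exploited in
\cite{Wh0} and \cite{AW}. The $BV$ estimate for slices is a version of the
one in \cite{J} and \cite[Section~7]{AK}; see also \cite{DN} for the use
of maps into $\R^{k+1}$ and of $BV$ functions in the Euclidean integer
case. What we add is the convergence in mass of the quasiminimizers, for
chains not known to be rectifiable, and its use in place of White's
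vanishing theorem.

The paper is organized as follows. Section~\ref{sprel} contains the
preliminaries. In Section~\ref{squasi} we construct the quasiminimizers
and deduce that $\|T\|_p$ lives on a set of finite $\Haus{k}$-measure.
Section~\ref{satoms} shows that the atoms of the $0$-dimensional slices
lie on countably many Lipschitz graphs. In Section~\ref{sabs} we prove
that a compact set which is negligible for the slices is
$\|T\|_p$-negligible, and we conclude.

\section{Notation and preliminary results}\label{sprel}

We write $B_r(x)$ for open balls in $E$, $d_x:=d(x,\cdot)$, and
$\Lip_1(E)$ for the real-valued $1$-Lipschitz functions. The abbreviation
``a.e.'' refers to Lebesgue measure. To avoid questions of measurability
we use the upper integral $\int^*$, which is subadditive and satisfies the
monotone convergence theorem. The letters $c$, $C$ denote positive
constants that depend only on $k$ and may change from line to line.

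\subsection{Integer rectifiable currents}

The following facts are in \cite[Sections~2--5, 9, 10]{AK}, except for the
density statement in (a), which is in the appendix of \cite{AKa}.

(a) $\rc{k}$ is complete in mass and $\ic{k}$ is dense in it. For
$R\in\rc{k}$, the measure $\|R\|$ is concentrated on a countably
$\Haus{k}$-rectifiable set of finite $\Haus{k}$-measure. The elements of
$\rc{0}$ are the finite sums of Dirac masses with integer weights.

(b) If $\rho:E\to E$ is $L$-Lipschitz, then $\rho_\sharp$ preserves
$\rc{k}$, commutes with $\partial$ and multiplies mass by at most $L^k$.
It fixes $R$ if $\rho$ is the identity on the support of $R$.

(c) For $R\in\rc{k}$, $1\leq m\leq k$ and $\pi\in[\Lip_1(E)]^m$, the
slices $\sli{R}{\pi}{x}\in\rc{k-m}$ are defined for a.e.\ $x\in\R^m$ and
are weakly measurable in $x$. They are additive in $R$ and concentrated on
$\pi^{-1}(x)$. They can be computed one component of $\pi$ at a time, and
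a permutation of the components changes only their sign. Moreover
\begin{equation}\label{coarea}
\int_{\R^m}\|\sli{R}{\pi}{x}\|\,dx\leq\|R\|\qquad\text{as measures.}
\end{equation}
If $R\in\ic{k}$, then
$\sli{R}{u}{r}=\partial(R\res\{u<r\})-(\partial R)\res\{u<r\}$ for
$u\in\Lip_1(E)$, and
$\partial\sli{R}{\pi}{x}=(-1)^m\sli{\partial R}{\pi}{x}$ for $m<k$.

(d) For $x\in E$ there is an additive cone operator
$R\mapsto\{x\}\times R$ from $\ic{k}$ to $\ic{k+1}$, with
$\mass(\{x\}\times R)\leq Cr\mass(R)$ if $R$ is supported in
$\overline{B}_r(x)$. The difference $R-\partial(\{x\}\times R)$ equals
$\{x\}\times\partial R$ if $k\geq 1$, and $R(1)\dirac{x}$ if $k=0$. Hence
\begin{equation}\label{cone}
R-\partial(\{x\}\times R)\in p\ic{k}
\end{equation}
whenever $\partial R\in p\ic{k-1}$ (for $k=0$, whenever $R(1)\in p\Z$).

\subsection{Restrictions and the measure $\|T\|_p$}

Clearly $\mass_p$ is subadditive and $\fflat_p$-lower semicontinuous, and
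$\fflat_p\leq\mass_p\leq\mass$. We take two facts from
\cite[Sections~7 and 9]{AKa}. First, for $u\in\Lip_1(E)$ the restriction
$T\res\{u<r\}$ extends from $\rc{k}$ to an additive operation on $\fc{k}$,
defined for a.e.\ $r$. If $\sum_h\fflat_p(T_h-T)<\infty$, then
$T_h\res\{u<r\}\to T\res\{u<r\}$ in $\fflat_p$ for a.e.\ $r$, and the same
holds for the flat distance without reduction $\modp$. By (a) and (c),
every $S\in\rc{k+1}$ therefore satisfies
\begin{equation}\label{restr}
(\partial S)\res\{u<r\}=\partial(S\res\{u<r\})-\sli{S}{u}{r}
\qquad\text{for a.e.\ $r$.}
\end{equation}
Second, if $\mass_p(T)<\infty$ there is a finite Borel measure $\|T\|_p$
such that, for every $u\in\Lip_1(E)$,
\begin{equation}\label{defmeasure}
\mass_p(T\res\{u<r\})=\|T\|_p(\{u<r\})\qquad\text{for a.e.\ $r$.}
\end{equation}

Let $\mass_p(T)<\infty$, $T_h\in\rc{k}$ and $\fflat_p(T_h-T)\to 0$. Then
\begin{equation}\label{lsc}
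\int\phi\,d\|T\|_p\leq\liminf_{h\to\infty}\int\phi\,d\|T_h\|
\qquad\text{for all lower semicontinuous $\phi\geq 0$.}
\end{equation}
Indeed, by Fatou's lemma it is enough to treat the indicator function of
an open set $U$, and the case $U=E$ is the definition of $\mass_p$.
Otherwise, pass to a subsequence which realizes the $\liminf$ and has
$\sum_h\fflat_p(T_h-T)<\infty$. Then \eqref{defmeasure} with
$u=-d(\cdot,E\setminus U)$ gives
$\|T\|_p(\{u<r\})\leq\lim_h\|T_h\|(U)$ for a.e.\ $r<0$, and we let
$r\uparrow 0$.

If in addition $\mass(T_h)\to\mass_p(T)$, then \eqref{lsc} shows that
$\|T_h\|\to\|T\|_p$ weakly. Using such sequences we see that $\|T\|_p$
depends only on the class of $T$ $\modp$, that
$\|T+T'\|_p\leq\|T\|_p+\|T'\|_p$, that $\|R\|_p\leq\|R\|$ for
$R\in\rc{k}$, and that
\begin{equation}\label{compl}
\mass_p(T-T\res\{u<r\})\leq\|T\|_p(\{u\geq r\})\qquad\text{for a.e.\ $r$.}
\end{equation}

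\subsection{Boundaries and their slices}

By (a), the theorem needs to be proved only for the elements of the group
$$
\bc{k}:=\{\partial S:\ S\in\rc{k+1},\ \mass_p(\partial S)<\infty\}.
$$

\begin{lemma}\label{lapprox}
If $T=\partial S\in\bc{k}$, there are $S_h\in\ic{k+1}$ and
$T_h,\,Q_h\in\ic{k}$ with
$$
\partial S_h=T_h+pQ_h,\qquad\sum_h\mass(S-S_h)<\infty,\qquad
\mass(T_h)\to\mass_p(T).
$$
In particular $\fflat_p(T_h-T)\to 0$ and $\|T_h\|\to\|T\|_p$ weakly.
\end{lemma}

\noindent{\sc Proof.} Choose $T_h'\in\rc{k}$ with
$\mass(T_h')\to\mass_p(T)$ and $\fflat_p(T-T_h')<2^{-h}$. Write
$T-T_h'=R_h+\partial S_h'+pQ_h$ with $\mass(R_h)+\mass(S_h')<2^{-h}$; by
the density statement in (a) we can take $Q_h\in\ic{k}$. Then
$T_h:=T_h'+R_h$ and $S_h:=S-S_h'$ have the required properties.\qed

\medskip
For $T=\partial S\in\bc{k}$, $1\leq m\leq k$ and $\pi\in[\Lip_1(E)]^m$ we
define
$$
\sli{T}{\pi}{x}:=(-1)^m\partial\sli{S}{\pi}{x}.
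$$
By (c), up to negligible sets of $x$ these slices are independent of $S$,
additive in $T$, and computable one component at a time.

\begin{lemma}\label{lslice}
For a.e.\ $x$ the slice $\sli{T}{\pi}{x}$ belongs to $\bc{k-m}$, and its
measure is concentrated on $\pi^{-1}(x)$. For every lower semicontinuous
$\phi\geq 0$,
\begin{equation}\label{slicing}
\int_{\R^m}^*\Bigl(\int\phi\,d\|\sli{T}{\pi}{x}\|_p\Bigr)\,dx
\leq\int\phi\,d\|T\|_p.
\end{equation}
\end{lemma}

\noindent{\sc Proof.} Take $S_h$, $T_h$, $Q_h$ from Lemma~\ref{lapprox}.
By \eqref{coarea}, for a.e.\ $x$ the slices of $S_h$ converge in mass to
the slice of $S$. Since
$(-1)^m\partial\sli{S_h}{\pi}{x}=\sli{T_h}{\pi}{x}+p\sli{Q_h}{\pi}{x}$, it
follows that $\sli{T_h}{\pi}{x}\to\sli{T}{\pi}{x}$ in $\fflat_p$. For
continuous $\phi\geq 0$, Fatou's lemma and \eqref{coarea} give
$$
\int_{\R^m}\liminf_{h\to\infty}
\Bigl(\int\phi\,d\|\sli{T_h}{\pi}{x}\|\Bigr)\,dx
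\leq\lim_{h\to\infty}\int\phi\,d\|T_h\|=\int\phi\,d\|T\|_p.
$$
The choice $\phi=1$ shows that $\mass_p(\sli{T}{\pi}{x})<\infty$ for a.e.\
$x$. Now \eqref{lsc} yields the concentration on $\pi^{-1}(x)$, and also
\eqref{slicing} for continuous $\phi$. The general case follows by
monotone convergence.\qed

\subsection{Filling volume}

We say that $Y\in\rc{k+1}$ is a \emph{filling} of $T\in\bc{k}$ if
$T-\partial Y\in p\ic{k}$, and we let $\Fill(T)$ be the infimum of the
masses of all fillings. This quantity is finite and subadditive, and
$\fflat_p\leq\Fill$.

\begin{lemma}[Cone inequality]\label{lcone}
Let $\rho:E\to\overline{B}_r(x)$ be the radial retraction, which is
$2$-Lipschitz. If $T\in\bc{k}$, then $\rho_\sharp T\in\bc{k}$ and
$\Fill(\rho_\sharp T)\leq Cr\mass_p(T)$.
\end{lemma}

\noindent{\sc Proof.} In the notation of Lemma~\ref{lapprox},
$\rho_\sharp T_h\to\rho_\sharp T$ in $\fflat_p$, so
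$\mass_p(\rho_\sharp T)<\infty$. Since
$\rho_\sharp T_h=\partial\rho_\sharp S_h-p\rho_\sharp Q_h$, we can apply
\eqref{cone} to $\rho_\sharp T_h$. Thus
$\{x\}\times\rho_\sharp T_h+\rho_\sharp(S-S_h)$ is a filling of
$\rho_\sharp T$, of mass at most $Cr\mass(T_h)+C\mass(S-S_h)$. Let
$h\to\infty$.\qed

\medskip
For large $r$ the lemma shows that $\mass_p(T)=0$ implies $\Fill(T)=0$.
Moreover $\rho_\sharp$ fixes $\sli{S}{d_x}{r}$, so for $k\geq 1$
\begin{equation}\label{coneslice}
\Fill(\sli{T}{d_x}{r})\leq Cr\mass_p(\sli{T}{d_x}{r})
\qquad\text{for a.e.\ $r>0$.}
\end{equation}

\subsection{Boundaries of dimension zero}

These are finite sums of atoms, whose weights $\modp$ can be read from any
current they bound.

\begin{lemma}\label{lzero}
Let $T=\partial L\in\bc{0}$. Then $\|T\|_p$ is concentrated on a finite
set $A$, and $\|T\|_p(\{a\})\geq 1$ for all $a\in A$. There are integers
$m_a\notin p\Z$ such that, for every $u\in\Lip_1(E)$,
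\begin{equation}\label{count}
\sli{L}{u}{t}(1)+\sum_{a\in A,\ u(a)<t}m_a\in p\Z
\qquad\text{for a.e.\ $t$.}
\end{equation}
\end{lemma}

\noindent{\sc Proof.} The currents $T_h$ of Lemma~\ref{lapprox} are sums
of a bounded number of terms $\pm\dirac{a}$. As $E$ is compact and
$\fflat_p(\dirac{a}-\dirac{b})\leq d(a,b)$, a subsequence converges to a
finite sum. Discarding multiples of $p$, we get $T=Z$ $\modp$ with
$Z=\sum_{a\in A}m_a\dirac{a}$ and $m_a\notin p\Z$. In particular
$\|T\|_p\leq\|Z\|$.

Every $V\in\fc{0}$ with $\fflat_p(V)<1$ satisfies $V(1)\in p\Z$, because
boundaries vanish on constants and nonzero elements of $\rc{0}$ have mass
at least $1$. Hence, for a.e.\ small $r>0$,
$\|T\|_p(B_r(a))=\mass_p(m_a\dirac{a})\geq 1$. The same remark applied to
$V=(Z-T)\res\{u<t\}$, together with \eqref{restr}, gives
\eqref{count}.\qed

\section{Approximation in $\mass_p$ mass by quasiminimizers}\label{squasi}

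The next proposition is the main step of the proof. We use Ekeland's
principle \cite{Ek} in the following form: if $(X,\delta)$ is a complete
metric space, $J:X\to[0,\infty)$ is continuous and $z_0\in X$, there is
$z\in X$ with $J(z)+\delta(z,z_0)\leq J(z_0)$ and
$J(z)\leq J(z')+\delta(z,z')$ for all $z'\in X$.

\begin{proposition}\label{pekeland}
Let $k\geq 1$ and $T\in\bc{k}$. For every $\Lambda>0$ there is
$T_\Lambda\in\bc{k}$ with
\begin{equation}\label{ek1}
\mass_p(T_\Lambda)+\tfrac12\mass_p(T-T_\Lambda)
+\Lambda\,\Fill(T-T_\Lambda)\leq\mass_p(T)
\end{equation}
and such that, for all $x\in E$,
\begin{equation}\label{quasi}
\|T_\Lambda\|_p(B_r(x))\leq C\,\Fill(\sli{T_\Lambda}{d_x}{r})
\qquad\text{for a.e.\ $r\in(0,r_\Lambda)$,}
\end{equation}
where $r_\Lambda=c/\Lambda$. Moreover $\mass_p(T-T_\Lambda)\to 0$ as
$\Lambda\to\infty$.
\end{proposition}

\noindent{\sc Proof.} {\bf Step 1.} Endow $\bc{k}$ with the pseudodistance
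$$
\delta(V,V'):=\tfrac12\mass_p(V-V')+\Lambda\,\Fill(V-V').
$$
It is complete. Indeed, if $\sum_j\delta(V_{j+1},V_j)<\infty$, choose
fillings $Y_j$ of $V_{j+1}-V_j$ with summable masses and set
$V:=V_1+\partial\sum_jY_j$. Then $V-V_j-\partial\sum_{i\geq j}Y_i$ belongs
to $p\ic{k}$, so $V_j\to V$ in $\fflat_p$. By lower semicontinuity
$\mass_p(V-V_j)\leq\liminf_i\mass_p(V_i-V_j)$, which tends to $0$. Hence
$V\in\bc{k}$ and $\delta(V,V_j)\to 0$.

Ekeland's principle, applied to $J=\mass_p$ on the associated metric space
and to $z_0=T$, gives $T_\Lambda$ satisfying \eqref{ek1} and
\begin{equation}\label{ek2}
\mass_p(T_\Lambda)\leq\mass_p(T_\Lambda-Z)+\tfrac12\mass_p(Z)
+\Lambda\,\Fill(Z)\qquad\text{for all $Z\in\bc{k}$.}
\end{equation}
By \eqref{ek1} we have $\fflat_p(T-T_\Lambda)\leq\mass_p(T)/\Lambda$, so
$\liminf_{\Lambda\to\infty}\mass_p(T_\Lambda)\geq\mass_p(T)$. Using
\eqref{ek1} again,
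$$
\tfrac12\mass_p(T-T_\Lambda)\leq\mass_p(T)-\mass_p(T_\Lambda)\to 0.
$$

\noindent{\bf Step 2.} Write $T_\Lambda=\partial S$ and fix $x\in E$. Take
$r>0$ outside the exceptional sets of \eqref{restr}, \eqref{defmeasure},
\eqref{compl} and Lemma~\ref{lslice}, and set $B:=B_r(x)$,
$m:=\|T_\Lambda\|_p(B)$. Let $Y\in\rc{k}$ be any filling of
$\sli{T_\Lambda}{d_x}{r}$. We compare $T_\Lambda$ with the chain obtained
by replacing $T_\Lambda\res B$ with $\rho_\sharp Y$, where $\rho$ is the
retraction of Lemma~\ref{lcone}.

The current $W:=\sli{S}{d_x}{r}+Y$ has boundary in $p\ic{k-1}$. By
\eqref{restr} and \eqref{cone},
$$
Z_0:=\partial\bigl(S\res B-\{x\}\times W\bigr)=T_\Lambda\res B-Y
\quad\modp.
$$
Thus $Z_0\in\bc{k}$ and $\mass_p(Z_0)\leq m+\mass(Y)$. By \eqref{restr},
$\rho_\sharp$ fixes $T_\Lambda\res B$, so $Z:=\rho_\sharp Z_0$ equals
$T_\Lambda\res B-\rho_\sharp Y$ $\modp$. Therefore \eqref{defmeasure},
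\eqref{compl} and Lemma~\ref{lcone} give
\begin{gather*}
\mass_p(Z)\leq m+2^k\mass(Y),\qquad
\mass_p(T_\Lambda-Z)\leq\mass_p(T_\Lambda)-m+2^k\mass(Y),\\
\Fill(Z)\leq C_0r\bigl(m+\mass(Y)\bigr),
\end{gather*}
with $C_0$ depending only on $k$. If $r<r_\Lambda:=1/(4C_0\Lambda)$,
inequality \eqref{ek2} becomes $m\leq\frac34m+C\mass(Y)$. Taking the
infimum over $Y$ we obtain \eqref{quasi}.\qed

\medskip
The density bound for $T_\Lambda$ and the isoperimetric inequality now
follow from each other, by induction on the dimension.

\begin{proposition}\label{pdensity}
{\rm (i)} If $k\geq 0$, $T\in\bc{k}$ and $\Fill(T)>0$, then
$\Fill(T)^k\leq C\mass_p(T)^{k+1}$.

{\rm (ii)} If $k\geq 1$ and $T_\Lambda$ is as in
Proposition~\ref{pekeland}, then
\begin{equation}\label{density}
\|T_\Lambda\|_p(B_r(x))\geq cr^k\qquad
\text{for all $x\in{\rm supp\,}\|T_\Lambda\|_p$ and $0<r\leq r_\Lambda$.}
\end{equation}
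\end{proposition}

\noindent{\sc Proof.} If $k=0$ and $\mass_p(T)<1$, then in
Lemma~\ref{lapprox} we have $T_h=0$ for large $h$, so
$\Fill(T)\leq\mass(S-S_h)\to 0$. This proves (i) for $k=0$.

Let $k\geq 1$ and assume (i) in dimension $k-1$. For $x$ in the support,
the function $m(r):=\|T_\Lambda\|_p(B_r(x))$ is positive and
nondecreasing. By \eqref{quasi} and (i),
$$
m(r)^{1-1/k}\leq C\mass_p(\sli{T_\Lambda}{d_x}{r})
\qquad\text{for a.e.\ $r\in(0,r_\Lambda)$.}
$$
Lemma~\ref{lslice}, with $\phi$ the indicator function of $\{a<d_x<b\}$,
then gives $\int_a^bm^{1-1/k}\,dr\leq C(m(b)-m(a))$ for
$0<a<b\leq r_\Lambda$. Hence $(m^{1/k})'\geq c$ a.e.\ in $(0,r_\Lambda)$,
and (ii) follows.

To prove (i) in dimension $k$, note that $\mass_p(T)>0$ and choose
$\Lambda$ so that $cr_\Lambda^k=2\mass_p(T)$, with $c$ as in
\eqref{density}. Since $\mass_p(T_\Lambda)\leq\mass_p(T)$, the support of
$\|T_\Lambda\|_p$ must be empty. So $\Fill(T_\Lambda)=0$, and \eqref{ek1}
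gives $\Fill(T)\leq\mass_p(T)/\Lambda\leq C\mass_p(T)^{1+1/k}$.\qed

\begin{corollary}\label{cfinite}
If $k\geq 1$ and $T\in\bc{k}$, then $\|T\|_p$ is concentrated on a Borel
set $\Sigma$ with $\Haus{k}(\Sigma)\leq C\mass_p(T)$.
\end{corollary}

\noindent{\sc Proof.} Let $\Sigma_\Lambda:={\rm supp\,}\|T_\Lambda\|_p$.
By \eqref{density}, for $r\leq r_\Lambda$ a $2r$-separated subset of
$\Sigma_\Lambda$ has at most $C\mass_p(T)r^{-k}$ points. Hence
$\Haus{k}(\Sigma_\Lambda)\leq C\mass_p(T)$. On the other hand
$\|T\|_p(E\setminus\Sigma_\Lambda)\leq\mass_p(T-T_\Lambda)$. Choose
$\Lambda_j$ with $\sum_j\mass_p(T-T_{\Lambda_j})<\infty$ and take
$\Sigma:=\bigcup_i\bigcap_{j\geq i}\Sigma_{\Lambda_j}$.\qed

\section{Countable rectifiability of the atoms of the slices}\label{satoms}

From now on $D$ is a countable dense subset of $E$. We need one classical
fact on $BV$ functions (see for instance \cite[Lemma~7.3]{AK}). If
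$\sigma$ is a finite measure on $\R^k$, then
$g(x):=\sup_{r>0}r^{-k}\sigma(\{x':|x'-x|<r\})$ is finite a.e., and every
$\psi\in BV(\R^k)$ with $|D\psi|\leq k\sigma$ satisfies
\begin{equation}\label{maximal}
|\psi(x)-\psi(x')|\leq C\bigl(g(x)+g(x')\bigr)|x-x'|
\end{equation}
for all $x$, $x'$ outside a negligible set.

\begin{proposition}\label{patoms}
Let $k\geq 1$, $T\in\bc{k}$ and $\pi\in[\Lip_1(E)]^k$. There is a
countably $\Haus{k}$-rectifiable Borel set $\Gamma_\pi$ on which
$\|\sli{T}{\pi}{x}\|_p$ is concentrated for a.e.\ $x\in\R^k$.
\end{proposition}

\noindent{\sc Proof.} {\bf Step 1.} Write $T=\partial S$. Fix $y\in D$ and
an integer $n\geq 1$, and set $f:=(\pi,d_y):E\to\R^{k+1}$. Let $\chi$ be
the indicator function of the set of $z\in\R^{k+1}$ with
$\sli{S}{f}{z}(1)\notin p\Z$. It is integrable by \eqref{coarea}. Define
$$
\psi_{y,n}(x):=\int_0^{1/n}\chi(x,s)\,ds,\qquad x\in\R^k.
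$$
We claim that $|D\psi_{y,n}|\leq k\sigma$, where
$\sigma:=\pi_\sharp\|T\|_p$.

For $1\leq j\leq k+1$, let $f^j$ be the map $f$ with its $j$-th component
$f_j$ omitted, and split $z$ accordingly into $w\in\R^k$ and $t=z_j$. The
slice $\sli{S}{f}{z}$ is, up to sign, the slice of $\sli{S}{f^j}{w}$ by
$f_j$ at level $t$. Let $A_w\subset(f^j)^{-1}(w)$ and $m_a$ be the atoms
and weights that Lemma~\ref{lzero} assigns to $\sli{T}{f^j}{w}$. By
\eqref{count}, for a.e.\ $w$ and a.e.\ $t$,
\begin{equation}\label{lines}
\chi(z)=1\quad\Longleftrightarrow\quad
\sum_{a\in A_w,\ f_j(a)<t}m_a\notin p\Z.
\end{equation}
So, on almost every line in the $j$-th direction, $\chi$ is a step
function with values in $\{0,1\}$ that can jump only at the points $f(a)$,
$a\in A_w$. For $j\leq k$ and $\varphi\in C^1_c(\R^k)$ we integrate by
parts on these lines, and then use Lemma~\ref{lzero} and \eqref{slicing}:
\begin{align*}
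\Bigl|\int\psi_{y,n}\,\partial_j\varphi\,dx\Bigr|
&\leq\int^*_{\R^k}\sum_{a\in A_w}|\varphi(\pi(a))|\,dw\\
&\leq\int^*_{\R^k}\Bigl(\int|\varphi\circ\pi|\,
d\|\sli{T}{f^j}{w}\|_p\Bigr)\,dw\leq\int|\varphi|\,d\sigma.
\end{align*}
This proves the claim.

\noindent{\bf Step 2.} Let $A(x)$ be the finite set of atoms of
$\|\sli{T}{\pi}{x}\|_p$. Choose a negligible set $N\subset\R^k$ outside of
which $A(x)$ is defined, $g(x)<\infty$, and the following hold for all
$y\in D$ and all $n$: inequality \eqref{maximal} for $\psi_{y,n}$, and
\eqref{lines} with $j=k+1$, $w=x$ and a.e.\ $t$. Set
$$
G_n:=\bigl\{(x,a):\ x\notin N,\ g(x)\leq n,\
A(x)\cap B_{2/n}(a)=\{a\}\bigr\}.
$$
Every pair $(x,a)$ with $x\notin N$ and $a\in A(x)$ lies in some $G_n$.

Let $(x,a)\in G_n$ and let $y\in D$ satisfy $d(y,a)<1/n$. For $s<1/n$ the
ball $B_s(y)$ contains no point of $A(x)$ except possibly $a$, so
\eqref{lines} gives
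$$
\psi_{y,n}(x)=\frac1n-d(y,a).
$$
If also $(x',a')\in G_n$ and $d(a,a')<1/n$, then \eqref{maximal} yields
$|d(y,a)-d(y,a')|\leq Cn|x-x'|$ for all $y\in D$ close to $a$. Letting
$y\to a$ we get
$$
d(a,a')\leq Cn|x-x'|.
$$
Since $E$ is covered by finitely many sets of diameter less than $1/n$,
the set $G_n$ is a finite union of graphs of Lipschitz maps from subsets
of $\R^k$ into $E$. Extend these maps to the closures of their domains,
and let $\Gamma_\pi$ be the union of their images, over all $n$. This set
is $\sigma$-compact and contains $A(x)$ for every $x\notin N$.\qed

\section{Absolute continuity with respect to the slices}\label{sabs}

It remains to show that the slices detect all of $\|T\|_p$. The countable
family ${\mathcal D}:=\{d_y:\ y\in D\}$ is enough for this.

\begin{proposition}\label{pabs}
Let $k\geq 1$, $T\in\bc{k}$ and let $K\subset E$ be compact. Assume that,
for every $\pi\in{\mathcal D}^k$, we have $\|\sli{T}{\pi}{x}\|_p(K)=0$ for
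a.e.\ $x\in\R^k$. Then $\|T\|_p(K)=0$.
\end{proposition}

\noindent{\sc Proof.} We use induction on $k$. First, for every $y\in D$,
\begin{equation}\label{codimone}
\|\sli{T}{d_y}{s}\|_p(K)=0\qquad\text{for a.e.\ $s$.}
\end{equation}
For $k=1$ this is the assumption. For $k>1$, Fubini's theorem and the
countability of ${\mathcal D}$ show that, for a.e.\ $s$, the slice
$\sli{T}{d_y}{s}\in\bc{k-1}$ satisfies the assumption in dimension $k-1$,
so \eqref{codimone} follows from the induction hypothesis.

Fix $\Lambda$, let $T_\Lambda$ be given by Proposition~\ref{pekeland} and
set
$$
\mu:=\|T_\Lambda\|_p,\qquad
\nu:=\|T\|_p\res(E\setminus K)+\|T-T_\Lambda\|_p.
$$
Let $x\in E$ and $0<r<r_\Lambda/3$, and pick $y\in D\cap B_r(x)$. For
$s\in(2r,3r)$ the ball $B_s(y)$ contains $B_r(x)$, and the sphere
$\{d_y=s\}$ lies in $U:=B_{4r}(x)$. By \eqref{quasi}, \eqref{coneslice}
and \eqref{codimone}, for a.e.\ such $s$,
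\begin{align*}
\mu(B_r(x))&\leq Cr\mass_p(\sli{T_\Lambda}{d_y}{s})\\
&\leq Cr\Bigl(\|\sli{T}{d_y}{s}\|_p(U\setminus K)
+\|\sli{T-T_\Lambda}{d_y}{s}\|_p(U)\Bigr).
\end{align*}
Averaging in $s$ and using \eqref{slicing} we obtain
\begin{equation}\label{porous}
\mu(B_r(x))\leq C\nu(B_{4r}(x)).
\end{equation}

Every $x\in{\rm supp\,}\mu$ admits arbitrarily small radii $r$ with
$\mu(B_{20r}(x))\leq 20^{k+1}\mu(B_r(x))$; otherwise iteration would give
$\mu(B_r(x))=O(r^{k+1})$, contrary to \eqref{density}. Given
$\varepsilon\in(0,r_\Lambda/3)$, choose such a radius $r<\varepsilon$ for
each $x\in K\cap{\rm supp\,}\mu$. The $5r$-covering lemma selects
countably many disjoint balls $B_{4r_i}(x_i)$ such that the balls
$B_{20r_i}(x_i)$ cover $K\cap{\rm supp\,}\mu$. By \eqref{porous},
$$
\mu(K)\leq C\sum_i\mu(B_{r_i}(x_i))\leq C\sum_i\nu(B_{4r_i}(x_i))
\leq C\nu\bigl(\{d(\cdot,K)<4\varepsilon\}\bigr).
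$$
Letting $\varepsilon\downarrow 0$ we get
$\mu(K)\leq C\nu(K)\leq C\mass_p(T-T_\Lambda)$. Hence
$$
\|T\|_p(K)\leq\mu(K)+\mass_p(T-T_\Lambda)\leq C\mass_p(T-T_\Lambda).
$$
The constant does not depend on $\Lambda$, so the right hand side tends to
$0$ as $\Lambda\to\infty$.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{tmain}.} Write $T=R+\partial S$ with
$R\in\rc{k}$ and $S\in\rc{k+1}$. Then $\partial S\in\bc{k}$ and
$\|T\|_p\leq\|R\|+\|\partial S\|_p$, so by fact (a) of
Section~\ref{sprel} we may assume $T\in\bc{k}$. The case $k=0$ is
contained in Lemma~\ref{lzero}.

For $k\geq 1$, let $\Gamma'$ be the union of the countably many sets
$\Gamma_\pi$, $\pi\in{\mathcal D}^k$, of Proposition~\ref{patoms}. By
Proposition~\ref{pabs}, every compact subset of $E\setminus\Gamma'$ is
$\|T\|_p$-negligible. Hence $\|T\|_p(E\setminus\Gamma')=0$ by inner
regularity. With $\Sigma$ as in Corollary~\ref{cfinite}, the set
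$\Gamma:=\Gamma'\cap\Sigma$ has the required properties.\qed

\end{document}
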